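# Minimizing Energy in Coordinated Motion Planning is W[1]-Hard in the Number of Robots

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Coordinated Motion Planning, $k$ robots on a graph must reach their destinations without collisions, using as few moves in total as possible. Deligkas, Eiben, Ganian, Kanj and Ramanujan (ICALP 2024) proved that the problem is fixed-parameter tractable in $k$ plus the treewidth, and asked whether $k$ alone suffices on general graphs. We show that the problem is W[1]-hard parameterized by $k$.

We also determine the best possible exponent up to a constant factor: under the Exponential Time Hypothesis there is no $f(k)\cdot|V(G)|^{o(k)}$ algorithm, so exhaustive search is essentially optimal. Both results hold for subcubic subgraphs of a grid with two layers, and already for deciding whether all robots can follow shortest paths.

## 1 Introduction

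Coordinated Motion Planning (CMP), also called Multiagent Pathfinding, is the basic discrete model of robots that share an environment. Each of $k$ robots has a start and a destination in a graph $G$, and we seek a collision-free schedule of minimum *energy*, that is, with the fewest moves in total. The problem is NP-hard even on trees [9]. On the other hand, a shortest-path computation over all placements of the robots solves it in time $|V(G)|^{O(k)}$. The central parameterized question is whether $k$ can be removed from the exponent.

This has been achieved for several graph classes. Eiben, Ganian and Kanj [7] did so for solid grids. Deligkas, Eiben, Ganian, Kanj and Ramanujan [6] gave an algorithm parameterized by $k$ plus the treewidth of $G$, even for the generalization GCMP in which some robots have no destination. Most recently, Deligkas, Eiben, Ganian and Kanj [5] handled discretized simple polygons.

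On general graphs, [6] gives an FPT algorithm for the case of a single destination, and an FPT approximation with additive error $O(k^5)$. Its first open question asks whether the exact problem is FPT in $k$ on planar graphs, or even on all graphs. To our knowledge, no hardness result for this parameter was known on any graph class.

**Contribution.** We settle the question for general graphs. Call an instance *tight* if its energy budget equals the sum of the start–destination distances. A *two-layer grid* is a three-dimensional grid of dimensions $a\times b\times 2$.

**Theorem 1.** *CMP is W[1]-hard parameterized by $k$, even on tight instances whose graph is a subcubic subgraph of a two-layer grid.*

Thus, unless FPT = W[1], the treewidth cannot be dropped from [6, Theorem 2]. Nor can it be relaxed to bounded local treewidth, which does suffice when the parameter is the energy [6, Theorem 5]. Our second result matches the running time of exhaustive search.

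**Theorem 2.** *Assuming the ETH, there are $\delta>0$ and $k_0$ such that for no fixed $k\ge k_0$ can CMP with $k$ robots be solved in time $O(|V(G)|^{\delta k})$, even on the instances of Theorem 1. In particular, there is no $f(k)\cdot|V(G)|^{o(k)}$ algorithm for any function $f$.*

It also follows that the additive error in [6, Theorem 3] must grow polynomially with $k$.

**Corollary 3.** *Unless FPT = W[1], for no $\varepsilon>0$ does CMP have an FPT approximation algorithm, parameterized by $k$, with additive error $k^{1-\varepsilon}$.*

All three results apply to GCMP. They also apply to pebble motion, where only one robot moves at a time. We do not settle the planar case, which remains open even for subgraphs of a one-layer grid.

**Further Related Work.** For the makespan objective, W[1]-hardness in $k$ is known [8], also when robots vanish at their destinations [2]. That objective charges for waiting. Here waiting is free, so two routes that merely cross do not obstruct each other.

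Our proof uses several known ideas:

- Placing terminals on other robots' routes to force an order of moves is used in NP-hardness proofs by Geft and Halperin [10] and by Geft [9].
- Encoding constraints as comparisons in unrelated linear orders is in the spirit of Pilipczuk and Wahlström [13].
- Section 3 follows the routing approach to ETH lower bounds of Marx [12], with Beneš networks [1] as in Curticapean, Döring, Neuen and Wang [3].
- The use of convexity to make prescribed paths unique shortest paths comes from lower bounds for distance preservers; see Coppersmith and Elkin [4].

## 2 Terminology and Problem Definition

Graphs are undirected and simple, and $[n]=\{1,\dots,n\}$. A graph is *subcubic* if its maximum degree is at most 3.

**Parameterized Complexity.** A *binary CSP* asks for an assignment of values from a domain $[q]$ to variables, subject to $m$ constraints on two variables each. We use two standard facts (see [14]).

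- Binary CSP is W[1]-hard parameterized by $m$, since it expresses Multicolored Clique.
- Under the Exponential Time Hypothesis (ETH), there is $\eta>0$ such that binary CSP with $q=3$ has no $O(2^{\eta m})$ algorithm. This follows from the sparsification lemma [11] via 3-Coloring.

**Problem Definition.** We use the model of [6]. Robot $i\in[k]$ has a start $s_i$ and a destination $t_i$. The starts are pairwise distinct, and so are the destinations. In each time step, every robot waits or moves to an adjacent vertex. No two robots may be on the same vertex at the same time, or exchange places along an edge. A *schedule* is a sequence of such steps that ends with every robot at its destination.

> **CMP**
> *Input:* A graph $G$, pairs $(s_i,t_i)$ for $i\in[k]$, and $\ell\in\mathbb N$.
> *Problem:* Is there a schedule with at most $\ell$ moves in total?

A schedule is *direct* if every robot follows a shortest path, possibly waiting on the way. A tight instance is a yes-instance exactly when it has a direct schedule.

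The following observation applies in particular to subpaths of shortest paths.

**Observation 4.** *Let $Q$ be an induced path in $G$, and fix a time interval of a schedule.*

1. *Two robots that are on $Q$ throughout the interval keep their order along $Q$.*
2. *If a robot traverses $Q$ from end to end within the interval, then no other robot is on $Q$ throughout the interval.*

*Proof.* Two robots on an induced path can change their order only by meeting on a vertex or by exchanging places along an edge. This proves (1), and (2) follows. ∎

## 3 A Clustered Constraint Problem

In this section we construct the source problem of our reduction. Each variable must occur in many constraints, to avoid losing a logarithmic factor in Theorem 2. Most constraints must lie within small clusters, so that one robot can later check many of them.

A *comparison* over the domain $[n]$ is a tuple $(u,u',f,g)$, where $u\ne u'$ are variables and $f,g\colon[n]\to\{0,\dots,n\}$. An assignment $(v_u)_u$ satisfies it if $f(v_u)\ge g(v_{u'})$.

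**Definition 5 (Clustered Instance).** Let $c\ge2$ and $T=2c+2$. A *clustered instance of order $c$* is a set of comparisons, each with a color in $[T]$, such that:

1. The variables are partitioned into nine *stages*, and each stage into $c^4$ *clusters* of $2c$ variables.
2. Every variable occurs in exactly one comparison of each color.
3. Comparisons of color at most $2c$ are *internal*: both variables lie in one cluster. The others are *external*: the variables lie in different stages.

The next lemma is the classical rearrangeability of Beneš networks [1].

**Lemma 6.** *Suppose that each of a set of tokens has a source and a target in $[c]^d$, and that every word of $[c]^d$ is the source of exactly $e$ tokens and the target of exactly $e$ tokens. Then we can, in polynomial time, route the tokens in $2d-1$ steps so that each step changes only one fixed coordinate and leaves exactly $e$ tokens on every word.*

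*Proof.* The case $d=1$ is trivial. For $d>1$, view each token as an edge from the last $d-1$ coordinates of its source to those of its target. This gives a $ce$-regular bipartite multigraph, which by König's theorem splits into $c$ spanning $e$-regular subgraphs. The first step sets the first coordinate of each token to the index of its subgraph. We then recurse on all $c$ subgraphs in parallel. The last step sets the first coordinate to its target value. ∎

**Lemma 7.** *Given $c\ge2$ and a binary CSP with $m$ constraints over $[q]$, we can compute an equivalent clustered instance of order $c$ with domain size $n=q^{2\lceil m/c^5\rceil}$, in time polynomial in $m$, $c$ and $n$.*

*Proof.* Let $\nu=\lceil m/c^5\rceil$. After adding trivial constraints on new variables, we place exactly $\nu$ constraints on each word of $[c]^5$. Give each constraint two tokens, one for each of its variables. Let $\pi$ cyclically permute the tokens of each CSP variable. By Lemma 6, we can route every token $o$ from its own word to the word of $\pi(o)$ in nine steps.

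For each $s\in[9]$ and each word $w$, stage $s$ has two variables $\mathrm{in}(s,w)$ and $\mathrm{out}(s,w)$. Their values are the $n$ assignments of elements of $[q]$ to the $2\nu$ tokens on $w$ before and after step $s$, respectively. Two variables of stage $s$ lie in the same cluster if their words agree outside the coordinate changed by step $s$. We require the following.

1. Variables $\mathrm{in}(s,w)$ and $\mathrm{out}(s,w')$ of the same cluster agree on the tokens that are on $w$ before step $s$ and on $w'$ after it.
2. For $s\le8$, the variables $\mathrm{out}(s,w)$ and $\mathrm{in}(s+1,w)$ are equal.
3. The value of $\mathrm{in}(1,w)$ satisfies the constraints placed on $w$. For each token $o$ with target $w$, it gives $\pi(o)$ the value that $\mathrm{out}(9,w)$ gives to $o$.

Together these say that each token has one value throughout, that all tokens of a CSP variable have the same value, and that all constraints hold.

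Each requirement has the form $f(v_u)=g(v_{u'})$, where in (3) we map the violating values of $\mathrm{in}(1,w)$ to $0$. It is therefore a pair of comparisons. For (1), we use the colors $2t-1$ and $2t$, where $t\in[c]$ is congruent modulo $c$ to the sum of the entries of $w$ and $w'$ in the changed coordinate. For (2) and (3), we use the colors $2c+1$ and $2c+2$. ∎

## 4 The Construction

Fix a clustered instance of order $c$ over $[n]$. In this section we build a tight CMP instance with $O(c^5)$ robots.

We begin with the intuition. Hardness has to come from robots that have no harmless place to wait. Each variable gets a *selector*, which chooses one of $n$ parallel *tracks*. Other robots sweep the chosen track, so that at prescribed moments the selector must stand on prescribed edges, called *pins*.

The $r$-th pins of all the tracks lie on a common path, a *comb*, in an order that we can choose freely. A robot that runs along two combs can therefore compare arbitrary functions of two values.

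The sweeping robots could avoid the selector by taking another track. Two *markers* prevent this: one blocks the tracks of larger index, and the other those of smaller index. Finally, there are $\Theta(c^6)$ sweeps and comparisons, so we let one robot serve many clusters.

### 4.1 Edge Lengths

We describe a graph with positive integer edge lengths, the *skeleton*. The graph $G$ is obtained by replacing each edge with a path of that length. Each skeleton edge has a *level*, as in the table below. Edges of level 0 have length 1, and all other edges are called *long*.

Let $N$ be the number of skeleton edges, which does not depend on the lengths. For $i=1,\dots,7$ in turn, let $S_i$ be the total length of the edges of level below $i$, and put $L_i=CNS_i$. Here $C\ge100$ is an even constant that is large enough for Lemma 13.

| Level | Edges | Nominal length |
|---|---|---|
| 1 | comb edges and stems | $L_1$ |
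| 2 | long track edges | $L_2$ |
| 3 | in-wires and out-wires | $L_3$ |
| 3 | closing wires | $2L_3$ |
| 4 | wires of internal comparisons | $L_4$ |
| 5 | connectors of role $\rho$ | $(R^2+\rho^2)L_5$ |
| 6 | wires of external comparisons | $L_6$ |
| 7 | long timer edges | $L_7$ |

The *weight* of an edge of level $i$ is its nominal length divided by $L_i$. Its actual length will differ from the nominal one by at most $2S_i$. On levels 1, 5 and 7, the actual length is the nominal length or one more. We make this choice in Lemma 13 to fix parities, and nothing else depends on it.

**Observation 8.** *Suppose that two vertices are joined by a path with edges of level at most $i$. Then every shortest path between them uses only such edges and, subject to this, has minimum total weight on level $i$.*

*Proof.* A path with edges of level at most $i$ has length at most $S_{i+1}$, so it is shorter than any edge of higher level. If its weight on level $i$ is $\omega$, then its length is within $(2N+1)S_i<L_i/4$ of $\omega L_i$. ∎

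### 4.2 The Variable Gadget

Put
$$M=2T-1,\qquad W=2M+4,\qquad E=W(n+1),\qquad \bar x=n+1-x.$$
The gadget of a variable consists of two rulers $A$ and $B$, $n$ tracks, $T$ combs, and wires between them.

**Rulers.** A ruler has *lanes* $j=0,\dots,2M$. Lane $j$ is a path on the vertices $(j,p)$, where the *position* $p$ runs from $-(6M+4)$ on the left to $E+6M+4$ on the right. For $x\in[n]$ and $0\le j<2M$, a *rung* joins $(j,Wx+j)$ to $(j+1,Wx+j)$. All these edges have level 0.

*Port $x$* of lane $2i$ is the vertex of that lane at position
$$p_0(x)=Wx-1,\qquad p_i(x)=Wx+2i-2\quad(1\le i\le M).$$
*Back port $x$* is the vertex $(2M,\,Wx+2M)$.

**Tracks.** Let $h_r=rL_2$ for $r\in[T]$, and let $H=(T+1)L_2$. For each $x\in[n]$, *track $x$* is a path with skeleton vertices at the *heights* $0$, $H$, and $h_r-2,\dots,h_r+3$ for $r\in[T]$. The length of each edge is the difference of the heights of its ends. The edges of length greater than 1 have level 2.

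*Pin $r$* of a track is its edge between the heights $h_r$ and $h_r+1$. We define intervals of heights $I_0,\dots,I_M$ by $I_0=[0,h_1-1]$, $I_M=[h_T+2,H]$, and
$$I_{2r-1}=[h_r+2,\ h_{r+1}+3],\qquad I_{2r}=[h_r-2,\ h_{r+1}-1]\qquad(1\le r<T).$$

**Combs.** Let $(u,u',f,g)$ be a comparison of color $r$. Comb $r$ in the gadget of $u$ is a path that starts at a new vertex, its *door*, and visits new vertices $J_0,\dots,J_n$ in this order. Directly after $J_\theta$, it traverses pin $r$ of every track $x$ with $f(x)=\theta$.

Comb $r$ in the gadget of $u'$ also starts at a new door, but visits new vertices $J'_n,\dots,J'_0$ in this order. Directly after $J'_\theta$, it traverses pin $r$ of every track $x$ with $g(x)=\theta$. In both combs, all edges other than the pins have level 1.

Let $d_\theta$ and $d'_\theta$ be the distances of $J_\theta$ and $J'_\theta$ from the doors, measured along the combs. For each $\theta$, we join $J_\theta$ to $J'_\theta$ by a wire of length $L-d_\theta-d'_\theta$. Here $L=L_4$ for an internal comparison and $L=L_6$ for an external one.

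**Wires within a gadget.** Define a potential $\Phi$ on the gadget as follows:

- $\Phi=p$ at position $p$ of $A$;
- $\Phi=L_3+h$ at height $h$ of a track;
- $\Phi=L_3+h_r$ at the new vertices of comb $r$;
- $\Phi=2L_3+H-p$ at position $p$ of $B$.

For $x\in[n]$ and $0\le i\le M$, an *in-wire* joins port $x$ of lane $2i$ of $A$ to the bottom of $I_i$ on track $x$. An *out-wire* joins the top of $I_i$ on track $x$ to port $\bar x$ of lane $2i$ of $B$. The length of each of these wires is the difference of $\Phi$ between its ends.

For $x\in[n]$, a *closing wire* joins back port $x$ of $A$ to back port $\bar x$ of $B$. The positions of its ends sum to $P=W(n+1)+4M$. Its length is $2L_3+H-P+2$, which exceeds the difference of $\Phi$ by 2.

### 4.3 Probes and the Program

A *probe* consists of two vertices, its *entry door* and *exit door*, and a family of paths between them, its *options*. In a ruler, a *left door* has position at most $-2$ and a *right door* has position greater than $E$. Every probe gets its own doors, and the doors in a ruler have pairwise distinct positions. There is room for this, since each lane will need at most three doors on each side.

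We use four kinds of probes.

- A *lane probe* has one option, which follows a lane from a left door to a right door.
- *Track probe $i$* of a gadget has left doors on lane $2i$ of $A$ and of $B$. Its option $x$ runs right to port $x$, takes the in-wire, and climbs $I_i$ on track $x$. It then takes the out-wire and runs left to the exit door.
- The *closing probe* of a gadget has right doors on lane $2M$ of $A$ and of $B$. Its option $x$ runs left to back port $x$, takes the closing wire, and runs right to the exit door.
- The *comparison probe* of $(u,u',f,g)$ uses the doors of the two combs. Its option $\theta$ follows the first comb to $J_\theta$, takes the wire, and follows the second comb back to its door.

Note that option $\theta$ of a comparison probe passes exactly the pins with $f(x)<\theta$ on the first comb, and those with $g(x)>\theta$ on the second.

The probes are grouped into *instructions*.

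- Each occurrence of Sweep$(j)$ consists of a new lane probe for lane $j$ of every ruler.
- Track$(i)$ consists of track probe $i$ of every gadget.
- Compare$(r)$ consists of the probes of all comparisons of color $r$.
- Close consists of all closing probes.
- Exit has no probes and will be carried out by the selectors.

We write Advance$(j)$ for Sweep$(j+1)$ followed by Sweep$(j)$. The *program* is the following sequence of instructions.

> For $i=0,\dots,M$:
> 1. if $i\ge1$, Advance$(2i-2)$ and then Advance$(2i-1)$;
> 2. Track$(i)$;
> 3. if $i$ is even, Compare$(i/2+1)$.
>
> Finally, Exit and then Close.

### 4.4 The Robots

**Markers and selectors.** Each gadget has a marker $\alpha$ in $A$ and a marker $\beta$ in $B$. Each marker starts at $(0,1)$ and has destination $(2M,E)$ in its ruler.

The selector $\gamma$ starts at $(0,0)$ in $A$. We attach a path $z,y,t$ of new vertices to the vertex $(2M,0)$ of $B$, with $z$ adjacent to that vertex, using edges of level 0. The destination of $\gamma$ is $t$, and $z$ and $y$ are its first and second *checkpoints*.

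**Couriers.** Apart from the external comparison probes, every probe lies within a cluster. Each instruction has equally many such probes in all clusters, and each cluster has $R=O(c^2)$ of them in total. We number them by *roles* $\rho\in[R]$, so that probes of the same role belong to the same instruction.

Identify the clusters of each stage with $[c]\times[c^3]$. Whenever both $(a,b)$ and $(a+1,b+\rho)$ are clusters of a stage, a *connector of role $\rho$* joins the exit door of probe $\rho$ in the former to the entry door of probe $\rho$ in the latter. This partitions the probes into *chains*, where each external comparison probe forms a chain by itself.

Each chain gets one robot, its *courier*. We join the first entry door of the chain to a new vertex $z$, and the last exit door to a new vertex $y$, by edges of level 1 called *stems*. The courier starts at a new leaf attached to $z$ and ends at a new leaf attached to $y$, both by edges of level 0. Its first and second checkpoints are $z$ and $y$.

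**Timers.** A courier belongs to the instruction of its probes, and the selectors belong to Exit. List all couriers and selectors in the order of their instructions, breaking ties arbitrarily.

Let $X,Y$ be consecutive in this list. Let $y$ be the second checkpoint of $X$ and $z$ the first checkpoint of $Y$. We add a path
$$y,\ y',\ \xi,\ \xi',\ z',\ z$$
with four new inner vertices, and attach a new leaf to each inner vertex. The edges $y'\xi$ and $\xi'z'$ have level 7, and all other new edges have level 0. This *timer* has five robots:

- three *latches*, going from $y'$ to $y$, from $\xi'$ to $\xi$, and from $z$ to $z'$;
- two *relays*, going from the leaf at $y'$ to the leaf at $\xi$, and from the leaf at $\xi'$ to the leaf at $z'$.

Finally, we let $\ell$ be the sum of all start–destination distances.

**Lemma 9.** *The instance has $O(c^5)$ robots, its graph is subcubic, and it can be constructed in time polynomial in $c$ and $n$.*

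*Proof.* There are $18c^5$ variables and $18c^5$ external comparisons. A chain of role $\rho$ starts in a cluster $(a,b)$ with $a=1$ or $b\le\rho$. Each stage therefore has at most $c^3+cR=O(c^3)$ chains per role, and there are $O(c^5)$ chains in total. Each courier or selector accounts for at most five timer robots.

Every ruler vertex has at most one edge outside its lane. Every track vertex has at most one edge outside its track. The remaining vertices have degree at most 3 by construction. Since $N$ and $R$ are polynomial in $c$ and $n$ and the number of levels is constant, all lengths are polynomial as well. ∎

## 5 Correctness of the Reduction

We first determine the shortest paths of all robots, and then analyze their timing.

### 5.1 Shortest Routes

**Lemma 10.** *The shortest paths from start to destination are exactly the following.*

1. *For a marker: the paths within its ruler along which neither the lane index nor the position decreases.*
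2. *For a selector: one path for each $x\in[n]$. It follows lane 0 of $A$ to port $x$, the in-wire, all of track $x$, the out-wire, lane $2M$ of $B$ to position 0, and then $z,y,t$.*
3. *For a courier: the paths that take its stems and the connectors of its chain, with an arbitrary option for each probe of the chain.*
4. *For a latch or a relay: the path within its timer.*

*Proof.* Statement (4) is clear for latches. The path of a relay within its timer has length at most $L_7+3$. Any other path uses the other long edge of the timer and at least five further edges, so it is longer.

By Observation 8, no other robot uses level 7. Without that level, the stems and what remains of the timers are pendant trees or separate components, and a path never enters one unless it ends there. We now show that the options of each probe are exactly the shortest paths between its doors, and prove (1) and (2) along the way.

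*Lane probes and markers.* By Observation 8, shortest paths between vertices of a ruler stay in that ruler. Each of its edges changes one coordinate by 1, and a monotone path between the given ends exists. The claims follow.

*Track probes and selectors.* By Observation 8, we may restrict attention to one gadget. Each of its edges is at least as long as the difference of $\Phi$ between its ends. Equality holds exactly for lane edges, track edges, in-wires and out-wires. The claimed paths use only these edges, in the direction of increasing $\Phi$. Hence the shortest paths are exactly the paths with this property.

Such a path uses no rung, no closing wire, and no comb edge of level 1. It therefore takes an in-wire from the lane in which it starts, climbs a single track, and takes an out-wire into the lane in which it ends. These are the claimed paths.

*Closing probes.* Let $D$ be the sum of the positions of the two doors. Every option has length
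$$\ell_0=D+2L_3+H-2P+2.$$
A shortest path has weight 2 on level 3. If it uses a closing wire, then it runs straight along the last lanes and is an option.

Otherwise it uses an in-wire, from a position $p$, and an out-wire, to a position $p'$. Its length is then at least
$$(D-p-p')+(2L_3+H-p-p').$$
If both wires meet the same track, then $p+p'\le P-4$, and this bound exceeds $\ell_0$. If not, then $p+p'\le P-4+Wn$. But the path must now use a comb edge of level 1, which adds at least $L_1-1>2Wn$ to the bound. So it is again longer than $\ell_0$.

*Comparison probes.* Every option has length $L\in\{L_4,L_6\}$. The doors lie in different gadgets if $L=L_4$, and in different stages if $L=L_6$. By Observation 8, a shortest path thus contains exactly one wire of the corresponding level, and this wire has length at least $L-2S_2$.

Any further edge of level at least 2 is longer than $2S_2$, so the path contains none. From a comb door, edges of level at most 1 reach only that comb and paths hanging from it. Hence the wire belongs to this comparison, and the path is an option.

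*Couriers.* For an external comparison, (3) now follows. For a chain of role $\rho$, a shortest path has level at most 5 and minimum weight on level 5. Assign to cluster $(a,b)$ the value
$$\varphi(a,b)=(R^2-\rho^2)a+2\rho b.$$
A connector of role $\rho'$, traversed toward larger $a$, increases $\varphi$ by the positive amount
$$R^2-\rho^2+2\rho\rho'=(R^2+\rho'^2)-(\rho-\rho')^2.$$
This is at most the weight of the connector, with equality only if $\rho'=\rho$. Traversing it in the opposite direction decreases $\varphi$. So a path of minimum weight uses exactly the connectors of the chain, in order. Between them it follows shortest paths from entry doors to exit doors, which are options. ∎

### 5.2 Direct Schedules and Satisfying Assignments

**Lemma 11.** *If the clustered instance is satisfiable, then there is a direct schedule in which only one robot moves at a time.*

*Proof.* Consider a gadget whose variable has value $v$. In lane $j$, the marker $\alpha$ will park at position $Wv+\max(j-1,0)$, and $\beta$ at position $W\bar v+\max(j-1,0)$. In an even lane, these positions are immediately to the right of ports $v$ and $\bar v$, respectively.

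First, in every gadget, the markers park in lane 0 and the selector moves to height $h_1$ on track $v$. Then the couriers and selectors travel to their destinations one by one, in the order of the list. Between two of them, their timer runs in the order first latch, first relay, second latch, second relay, third latch. We insert the following moves.

- Between the two sweeps of Advance$(j)$, the markers move to their parking places in lane $j+1$.
- After Track$(2r-1)$, for $r<T$, the selectors move to height $h_{r+1}$.
- After Close, the markers move to their destinations.

Track probes and closing probes use option $v$. The probe of $(u,u',f,g)$ uses option $\theta=f(v_u)$.

Every swept lane is empty. Track probes and exiting selectors stay to the left of the markers, and closing probes stay to their right. During Track$(i)$, the selector is outside $I_i$. Finally, a comparison probe passes neither occupied pin, because $f(v_u)\ge\theta\ge g(v_{u'})$. So there are no collisions, and the schedule is direct by Lemma 10. ∎

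**Lemma 12.** *If there is a direct schedule, then the clustered instance is satisfiable.*

*Proof.* All robots follow paths listed in Lemma 10. Consider the timer between $X$ and $Y$. Each latch moves exactly once; let $\tau_1,\tau_2,\tau_3$ be the times at which the three latches arrive.

The robot $X$ can be on $y$ only before $\tau_1$. The first relay is on $y'$ no earlier than $\tau_1$, and later on $\xi$, which must be before $\tau_2$. Thus $\tau_1<\tau_2$, and likewise $\tau_2<\tau_3$. The robot $Y$ is on $z$ no earlier than $\tau_3$. So $X$ leaves its second checkpoint before $Y$ reaches its first.

We may therefore identify the instructions with disjoint time intervals, occurring in program order, in which their robots pass both checkpoints. An option of each probe is traversed during its instruction. Fix a gadget, and let $v$ be the option used by its closing probe.

**Claim A.** *Both markers are in lane $2i$ throughout Track$(i)$, and in lane $2M$ from then on if $i=M$.*

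The lane index of a marker never decreases. By Observation 4, a marker cannot be in lane $j$ throughout an occurrence of Sweep$(j)$.

We show by induction on $j$ that the index is at least $j+1$ after Advance$(j)$. It is at least $j$ when the Sweep$(j)$ of this advance begins, so it exceeds $j$ when that sweep ends.

By downward induction, the index is at most $j$ before Advance$(j)$. Indeed, it is at most $j+1$ when the Sweep$(j+1)$ of this advance ends, so it is at most $j$ when that sweep begins. Since Track$(i)$ lies after Advance$(2i-1)$ and before Advance$(2i)$, whenever these exist, the claim follows.

**Claim B.** *Every track probe of the gadget uses option $v$. The marker $\alpha$ leaves lane 0 at position $Wv$. The marker $\beta$ stands on $(2M,\,W\bar v+2M-1)$ from the start of Track$(M)$ to the start of Close.*

The positions of the markers never decrease. The closing probe traverses the last lane of $A$ from its door to back port $v$. By Claim A and Observation 4, $\alpha$ is to the left of this back port when Close begins. So until then its position is at most $Wv+2M-1$. Likewise, the position of $\beta$ is at most $W\bar v+2M-1$ until then.

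Suppose that track probe $i$ uses option $x$. By Claim A and Observation 4, at the end of Track$(i)$ the marker $\alpha$ is to the right of port $x$, so its position is at least $Wx$. Likewise, the position of $\beta$ is at least $W\bar x$. Since $2M-1<W$, we get $x\le v$ and $\bar x\le\bar v$, that is, $x=v$.

From the end of Track$(0)$ to the start of Close, the position of $\alpha$ therefore lies in $[Wv,\,Wv+2M-1]$, and that of $\beta$ in $[W\bar v,\,W\bar v+2M-1]$. Both markers cross all their rungs during this time. In each range there is only one rung between any two consecutive lanes, which gives the remaining statements.

**Claim C.** *The selector uses track $v$.*

Let $x$ be its track, and suppose first that $x>v$. Its route then follows lane 0 of $A$ beyond position $Wv$. Until the end of Track$(0)$, the marker $\alpha$ is in this lane at a position at most $Wv$. The selector starts to the left of $\alpha$, so by Observation 4(1) it remains between positions $0$ and $p_0(v)=Wv-1$. Track probe 0 traverses this subpath, contradicting Observation 4(2).

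Suppose now that $x<v$. The selector then enters the last lane of $B$ to the right of $(2M,\,W\bar v+2M-1)$, and it must pass this vertex before Exit ends. By Claim B, it does so before Track$(M)$ begins. It cannot leave the lane before Exit begins, since its next vertex off the lane is its first checkpoint. So throughout Track$(M)$ it is between positions $0$ and $p_M(\bar v)$. Track probe $M$ traverses this subpath, which is again a contradiction.

**Claim D.** *The selector is on pin $r$ of track $v$ throughout Compare$(r)$.*

We apply Observation 4(2) repeatedly, using Claims B and C. Track probe 0 traverses the route of the selector up to height $h_1-1$, so the selector has reached $h_1$ by the end of Track$(0)$. Suppose it has reached $h_r$ by the end of Track$(2r-2)$, where $r<T$. Since track probe $2r$ traverses $I_{2r}$, the selector has reached $h_{r+1}$ by the end of Track$(2r)$.

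For the other direction, track probe $M$ traverses the route of the selector from height $h_T+2$ to the vertex $(2M,0)$ of $B$. The selector does not go beyond that vertex before Exit. So it has not passed $h_T+1$ when Track$(M)$ begins. Suppose it has not passed $h_{r+1}+1$ when Track$(2r+1)$ begins. Since track probe $2r-1$ traverses $I_{2r-1}$, the selector has not passed $h_r+1$ when Track$(2r-1)$ begins.

As Compare$(r)$ lies between Track$(2r-2)$ and Track$(2r-1)$, the claim follows.

Now give each variable $u$ the value $v_u$ defined by its gadget. Consider a comparison $(u,u',f,g)$ whose probe uses option $\theta$. By Claim D and Observation 4(2), this option passes neither the pin of track $v_u$ nor the pin of track $v_{u'}$. Hence $f(v_u)\ge\theta\ge g(v_{u'})$. ∎

## 6 Lower Bounds on Two-Layer Grids

It remains to embed $G$ and to combine the two reductions.

**Lemma 13.** *The lengths on levels 1, 5 and 7 can be chosen so that $G$ is a subgraph of a two-layer grid. The embedding can be computed in polynomial time.*

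*Proof.* Color the ruler vertex $(j,p)$ by $j+p$ modulo 2, and each track vertex by its height modulo 2. Give color 0 to the new vertices of the combs. Color the remaining skeleton vertices so that every edge of level 0 joins different colors.

We want each edge to have odd length exactly when its ends have different colors. On levels 1, 5 and 7, we achieve this by choosing the lengths. On levels 2 and 3, it holds because all $L_i$ and $H$ are even and all wires meet even lanes. On levels 4 and 6, it holds because $d_\theta$ and $d'_\theta$ are then even.

Call the components of the level-0 subgraph *cores*. We draw each core in the lower layer, so that every end of a long edge rises to the upper layer in a column of its own.

- In a ruler, place $(j,p)$ in column $p$ and row $-j$. Ports, back ports and doors have distinct positions, so their long edges can rise directly.
- In a ruler $B$, place the selector's vertices $z,y,t$ in column 0, south of the last lane. Place $z'$ and its leaf east of $z$, and $y'$ and its leaf west of $y$. The long edges at $z'$ and $y'$ rise in the unused columns $1$ and $-1$.
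- Every other core is a path or a single vertex, and we draw it in row 0. One long edge at each vertex rises directly. As $G$ is subcubic, any further long edges are at the ends of the path, and they can first take one step outward.

Place the cores in disjoint ranges of columns. Shift each by one column if necessary, so that the color of every vertex is the parity of its coordinate sum. The total width is $O(N)$.

Number the long edges, and route edge number $e$ as follows. From its western column, go north in the upper layer to row $2e-1$, and descend. Go east to some column $x_e$ that is not west of its eastern column. Step north to row $2e$, return west to the eastern column, rise, and go south. Different edges use different columns of the upper layer and different rows of the lower layer, so these paths are internally disjoint.

With the smallest $x_e$, the path has length $O(N)$. For large enough $C$, this is less than the prescribed length of the edge, and the two lengths have the same parity. Each increment of $x_e$ adds 2, so the prescribed length can be attained exactly. ∎

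Lemmas 7, 9 and 11–13 give an absolute constant $K$ with the following property. For any $c\ge2$, a binary CSP with $m$ constraints over $[q]$ reduces to an equivalent tight instance on a subcubic subgraph of a two-layer grid, with
$$k\le Kc^5,\qquad |V(G)|\le(cn)^K,\qquad\text{where } n=q^{2\lceil m/c^5\rceil}.$$
The reduction takes time polynomial in $m$, $c$ and $n$. By Lemma 11, it remains correct if only one robot may move at a time.

*Proof of Theorem 1.* Choose the smallest $c\ge2$ with $c^5\ge m$. Then $n=q^2$ and $k=O(m)$, so this is a parameterized reduction from binary CSP. ∎

*Proof of Theorem 2.* Suppose that an $O(|V(G)|^{\delta k})$ algorithm exists for some fixed $k\ge k_0\ge32K$. Let $c$ be the largest integer with $Kc^5\le k$. Then $c\ge2$ and $k<32Kc^5$.

Apply the reduction with $q=3$, and pad the instance to exactly $k$ robots by adding stationary robots on isolated vertices. Since $c$ is fixed, the algorithm then takes time
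$$O\big(3^{2K\delta k\,m/c^5}\big)\le O\big(3^{64K^2\delta m}\big).$$
The reduction itself takes time $2^{O(m/c^5)}m^{O(1)}$. For small enough $\delta$ and large enough $k_0$, the total is $O(2^{\eta m})$, contradicting the ETH. ∎

*Proof of Corollary 3.* Take $t>k^{1/\varepsilon}$ disjoint copies of a tight instance with $k$ robots and budget $\ell$. For a yes-instance, the optimum is $t\ell$. For a no-instance, every schedule has at least $t\ell+t$ moves. Since $(tk)^{1-\varepsilon}<t$, the approximation algorithm would distinguish the two cases, and Theorem 1 would give FPT = W[1]. ∎

## 7 Conclusion

We have shown that minimizing the energy of $k$ robots is W[1]-hard in $k$, and that exhaustive search has the optimal exponent up to a constant factor under the ETH. Some restriction on the graph, such as those in [5, 6, 7], is therefore necessary for fixed-parameter tractability. Bounded degree and two grid layers together are not enough.

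We close with three questions.

1. Is CMP fixed-parameter tractable in $k$ on planar graphs, or on subgraphs of a one-layer grid? Our combs visit the tracks in arbitrary orders, and we do not see how to achieve this without crossings.
2. What is the smallest additive error achievable in FPT time? Corollary 3 and [6] place its exponent between 1 and 5.
3. Is GCMP fixed-parameter tractable in $k$ when only a constant number of robots have destinations? The case of one destination is solved in [6], whereas all our robots have destinations.
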